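\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\renewcommand{\L}{\mathcal L}
\newcommand{\e}{\epsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
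\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Sharp Homogenization of Nonlocal Parabolic Equations\\ with Singular Drift and Potential for Every Index $0<\alpha<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider parabolic equations with a periodic stable-like jump kernel of index $\alpha$, and with a drift and a potential of the form $\e^{1-\alpha}b+c$ and $\e^{1-\alpha}e+g$. Huang, Duan and Song proved pointwise homogenization for $1<\alpha<2$ and regular coefficients. For every $0<\alpha<2$ and bounded measurable coefficients, we approximate the Feynman--Kac semigroup in total variation by one with constant, $\e$-dependent coefficients. The error is of order $\e^{\alpha\wedge(2-\alpha)}$, with one extra logarithm if $\alpha=1$, and this is optimal. We then identify the limit equation and the optimal rate of convergence to it, without centering or oddness conditions. For $\alpha<1$ the last step needs a restriction on $c$: with additive noise and $\cC^\infty$ coefficients, the solutions may have no limit at all.\bigskip\\
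\textbf{AMS 2020 Mathematics Subject Classification:} 35B27, 35R09, 60J76, 60H30.\\
\textbf{Keywords and Phrases:} Periodic homogenization, stable-like processes, supercritical drift, optimal convergence rate, regeneration, Feynman--Kac formula.
\end{abstract}

\section{Introduction}

Anomalous transport in a periodic medium is modelled by jump processes whose characteristics vary on a small scale $\e$. Homogenization asks whether the medium can be replaced by a uniform one, and what error this causes. We study both questions for the equation
\begin{equation}\label{ue}
\begin{cases}
\frac{\partial u^\e}{\partial t}(t,x)=\L_\e u^\e(t,x)+V_\e\left(\frac x\e\right)u^\e(t,x), & t>0,\ x\in\R^d,\\
u^\e(0,x)=u_0(x), & x\in\R^d,
\end{cases}
\end{equation}
where
\begin{equation}\label{Le}
\L_\e f(x)=\A^{h(x/\e,\cdot)}f(x)+\beta_\e\left(\tfrac x\e\right)\cdot\nabla f(x),\qquad \beta_\e=\e^{1-\alpha}b+c,\qquad V_\e=\e^{1-\alpha}e+g.
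\end{equation}
The functions $h(\cdot,z),b,c,e,g$ are defined on $\T^d=\R^d/\Z^d$. With $B$ the open unit ball and $\nu^\alpha(dz)=|z|^{-d-\alpha}dz$, we have written
\[
\A^kf(x):=\int_{\R^d\setminus\{0\}}\big[f(x+z)-f(x)-z\cdot\nabla f(x)\ind_B(z)\big]k(z)\,\nu^\alpha(dz).
\]

Huang, Duan and Song \cite[Theorem 1.1]{HDS22} proved that $u^\e$ converges pointwise when $1<\alpha<2$. Their kernel $h$ comes from an odd and sufficiently regular noise coefficient, $b,c,e$ are H\"older continuous of order greater than $1-\alpha/2$, and $b,e$ are centered. They left aside $\alpha\le1$, where the drift is not a lower order perturbation of the jumps.

Our first result covers all $\alpha$ and uses no regularity. For a kernel $k=k(z)$, a vector $v$ and a number $m$, the \emph{semigroup of the triple} $(k,v,m)$ is $f\mapsto \ee^{mt}\,\E f(\cdot+vt+L_t)$, where $L$ is the L\'evy process generated by $\A^k$. It solves $\partial_tu=\A^ku+v\cdot\nabla u+mu$. If $X^\e$ is the process generated by $\L_\e$, then $X^\e/\e$ modulo $\Z^d$ has a unique invariant distribution $\mu_\e$ (Corollary \ref{erg}). Let $\bar S^\e_t$ be the semigroup of the triple $(\mu_\e(h),\mu_\e(\beta_\e),\mu_\e(V_\e))$, where $\mu_\e(h)(z):=\int h(y,z)\mu_\e(dy)$. Define the cell average
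\[
\Pi_\e f(x):=\int_{[0,1)^d}f\big(\e\lfloor x/\e\rfloor+\e y\big)\,\mu_\e(dy).
\]
The assumptions are listed in Section \ref{Pre}. Assumptions \ref{bdd} and \ref{markov} say that the coefficients are bounded and measurable, that $h$ is bounded below for $|z|\le1$, and that $\L_\e$ generates a Markov process.

\begin{theorem}\label{T1}
Let $0<\alpha<2$ and $T>0$. Under Assumptions \ref{bdd} and \ref{markov}, there are $C,\e_0>0$ such that, for $\e\le\e_0$, $0<t\le T$ and every bounded Borel function $u_0$,
\[
\big\|u^\e(t)-\bar S^\e_t\Pi_\e u_0\big\|_0\le C\,\ee^{t\mu_\e(V_\e)}\,t^{-3/\alpha}\rho(\e)\,\|u_0\|_0,\qquad
\rho(\e):=\begin{cases}\e^\alpha,&\alpha<1,\\ \e|\log\e|,&\alpha=1,\\ \e^{2-\alpha},&\alpha>1.\end{cases}
\]
Here $\|\cdot\|_0$ is the supremum norm. The constants depend only on $d,\alpha,T$ and the bound $K$ in Assumption \ref{bdd}, so the coefficients may also depend on $\e$. For no $\alpha$ can the rate $\rho(\e)$ in this statement be improved.
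\end{theorem}

For $V_\e=0$ this is a local limit theorem in total variation. Up to an error $O(\rho(\e))$, one obtains $X^\e_t$ by running a L\'evy process and then redrawing its position within the final cell from $\mu_\e$.

To obtain a limit equation we must control $\mu_\e$ as $\e\to0$. Assumption \ref{reg} requires $h(y,z)=h_0(y,z)+O(|z|^\lambda)$ for small $z$, with $h_0$ even and homogeneous in $z$ and H\"older continuous in $y$. For $\alpha>1$ it imposes nothing on $b,c,e,g$. The vector field $\tilde c$ below is defined in \eqref{ctilde}; it equals $c$ if $h$ is even in $z$. Put
\[
\omega(\e):=\begin{cases}\e^{\lambda\wedge\alpha},&\lambda\ne\alpha,\\ \e^\alpha|\log\e|,&\lambda=\alpha,\end{cases}
\qquad
\theta(\e):=\begin{cases}\omega(\e),&\alpha\le1,\\ \e^{\alpha-1}+\e^{1+\lambda-\alpha},&\alpha>1.\end{cases}
\]

\begin{theorem}\label{T2}
Let $0<\alpha<2$, $T>0$, and let Assumptions \ref{bdd}--\ref{reg} hold. If $\alpha<1$, suppose that $\tilde c=0$. Let $\mu$ be the measure in Proposition \ref{cell}, let $\bar h,\bar C,\bar E$ be given by \eqref{coef}, and let $u$ be the semigroup solution of
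\[
\tfrac{\partial u}{\partial t}=\A^{\bar h}u+\bar C\cdot\nabla u+\bar Eu,\qquad u(0)=u_0 .
\]
Set $\tilde u^\e(t,x):=\exp(-\e^{1-\alpha}\mu(e)t)\,u^\e(t,x-\e^{1-\alpha}\mu(b)t)$. If $u_0$ is bounded and uniformly continuous, then $\tilde u^\e\to u$ uniformly on $[0,T]\times\R^d$. Moreover, for small $\e$ and $0<t\le T$,
\begin{equation}\label{rate}
\|\tilde u^\e(t)-u(t)\|_0\le C\Big(t^{-3/\alpha}\theta(\e)\|u_0\|_0+\sup_{|x-x'|\le\sqrt d\,\e}|u_0(x)-u_0(x')|\Big).
\end{equation}
For $u_0\in\cC^3_b$ the left side is also at most $C\theta(\e)\|u_0\|_3$. The rate $\theta(\e)$ is optimal for every admissible pair $(\alpha,\lambda)$.
\end{theorem}

Under the hypotheses of \cite{HDS22} we have $\tilde u^\e=u^\e$, and Theorem \ref{T2} contains the convergence proved there (Remark \ref{compare}). One would like to remove the condition $\tilde c=0$, and so extend that theorem unchanged to all $\alpha$. This is impossible.

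\begin{theorem}\label{T3}
Let $0<\alpha<1$, $h\equiv1$, $b=0$, $e=0$ and $u_0\equiv1$. There are $c,g$ of class $\cC^\infty$ on $\T^d$ such that, for all $t>0$ and $x\in\R^d$,
\[
\liminf_{\e\to0}u^\e(t,x)=1,\qquad \limsup_{\e\to0}u^\e(t,x)=\ee^t .
\]
\end{theorem}

Thus the dependence of the effective coefficients on $\e$ in Theorem \ref{T1} cannot be avoided. Proposition \ref{super} describes the subsequential limits when $\alpha<1$.

The probabilistic method in periodic homogenization, including the use of Doeblin's condition, goes back to \cite[Chapter 3]{BLP78}. Stable noise with $\alpha>1$ was treated in \cite{Fra07,HDS22}, and non-symmetric jump processes in \cite{HDS24}. Chen, Chen, Kumagai and Wang \cite{CCKW21} obtained functional limit theorems for all $\alpha$, without centering and for possibly singular L\'evy measures. They rescale one fixed operator, and they assume exponential ergodicity and, where recentering is needed, a gradient bound for correctors. Kremp and Perkowski \cite{KP23} allowed distributional drifts for additive noise with $\alpha>1$. These results give no rate. Neither singular L\'evy measures nor distributional drifts are considered here.

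On the analytic side, L\'evy-type operators without drift were homogenized in \cite{KPZ19}, and nonlocal Hamilton--Jacobi equations in \cite{BCT18,CGT20}. The paper \cite{CGT20} treats $\alpha=1$ with a drift. Rates for stationary equations of that type, based on Schauder estimates, are given in \cite{CRT26}. The closest quantitative results concern \emph{symmetric} operators with no separate drift or potential. For those, the exponents in $\rho(\e)$ appear in $L^2$ estimates \cite{CCKW24,PSSZ24}, and corrector expansions are known \cite{CCKW26,PSSZ26}; see also \cite{KNW26} for Dirichlet problems. In the symmetric case the invariant measure is Lebesgue measure. For \eqref{ue} it is not explicit and varies with $\e$.

The proof of Theorem \ref{T1} uses neither correctors nor heat kernel estimates. At rate of order $R^{-\alpha}$, whatever the drift, the process jumps to a uniformly distributed point of a cube of side $R$. For $R=\e$ this gives mixing on the torus, and for $R\gg\e$ it gives regularity from cell to cell. Separating such jumps is a classical device \cite{Mey75}, and related ideas underlie couplings of L\'evy processes \cite{SW11}. We pass from smooth to measurable data by a recursion in the spirit of the Bergstr\"om--Bolthausen proof of Berry--Esseen bounds \cite{Bol82}. Theorem \ref{T3} is analogous to the non-convergence of Gibbs measures at zero temperature \cite{CR15}.

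We write $\|\cdot\|_s$ for the norm of $\cC^s_b$, $\osc f=\sup f-\inf f$ and $\mu(f)=\int f\,d\mu$. The symbol $\|\cdot\|$ denotes the operator norm on bounded Borel functions. Integer parts are taken componentwise, and functions on $\T^d$ are identified with periodic functions. Constants $C$ may change from line to line. Throughout, $\e\le1/(3\sqrt d)$ and $\tau:=\e^\alpha$.

Section \ref{Pre} contains the assumptions and two elementary lemmas. Section \ref{Reg} develops the regeneration structure, and Section \ref{Poi} solves the cell problem, which is needed only for Theorem \ref{T2}. The theorems and their optimality are proved in Section \ref{Hom}.

\section{Assumptions and preliminaries}\label{Pre}

\begin{assumption}\label{bdd}
The functions $h,b,c,e,g$ are Borel. For some $K\ge1$, we have $|b|,|c|,|e|,|g|\le K$, $0\le h\le K$, and $h(y,z)\ge K^{-1}$ for $|z|\le1$.
\end{assumption}

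\begin{assumption}\label{markov}
For each $\e$ we are given a c\`adl\`ag strong Markov family $(X^\e,\P_x)_{x\in\R^d}$, Borel in $x$, which solves the martingale problem for $(\L_\e,\cC^2_b(\R^d))$. For $v\in\e\Z^d$, the law $\P_{x+v}$ is the translate of $\P_x$ by $v$.
\end{assumption}

Assumption \ref{markov} corresponds to (A1) in \cite{CCKW21}. It holds whenever the martingale problem is well posed; see \cite{MP14,LZ22} for sufficient conditions. We do not assume uniqueness, and the results apply to every such family. The solution of \eqref{ue} is
\begin{equation}\label{FK}
u^\e(t,x)=S_tu_0(x):=\E_x\big[\ee^{Y_t}u_0(X^\e_t)\big],\qquad Y_t:=\int_0^tV_\e(X^\e_s/\e)\,ds .
\end{equation}
In the setting of \cite{HDS22}, this is the unique mild solution constructed there.

\begin{assumption}\label{reg}
(1). \emph{Small jumps.} There are $\lambda\in((\alpha-1)\vee0,1]$ and a function $h_0(y,z)$, even and homogeneous of degree zero in $z$, with $|h(y,z)-h_0(y,z)|\le K|z|^\lambda$ for $|z|\le1$.

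(2). \emph{Regularity.} For some $\vartheta\in(0,1)$ we have $\sup_z\|h_0(\cdot,z)\|_\vartheta<\infty$. If $\alpha\le1$, then also $\vartheta>1-\alpha$, $b,c,e,g\in\cC^\vartheta(\T^d)$ and $\sup_z\|h(\cdot,z)\|_\vartheta<\infty$.
\end{assumption}

Since $h_0(y,z)=\lim_{s\downarrow0}h(y,sz)$, we have $K^{-1}\le h_0\le K$. Since $\lambda>\alpha-1$, we may define
\begin{equation}\label{ctilde}
\tilde c(y):=c(y)-\int_Bz\,(h-h_0)(y,z)\,\nu^\alpha(dz).
\end{equation}

\begin{remark}\label{compare}
In \cite{HDS22} the jump measure at $y$ is the image of $\nu^\alpha$ under an odd diffeomorphism $\sigma(y,\cdot)$ with $\lambda$-H\"older derivative. Let $\varsigma(y,\cdot)$ be its inverse and $\sigma_0(y)$ its derivative at the origin. Then
\[
h(y,z)=|\det\nabla_z\varsigma(y,z)|\frac{|z|^{d+\alpha}}{|\varsigma(y,z)|^{d+\alpha}},\qquad h_0(y,z)=|\det\sigma_0(y)|^{-1}\frac{|z|^{d+\alpha}}{|\sigma_0(y)^{-1}z|^{d+\alpha}} .
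\]
Assumption \ref{reg}(1) follows from $\nabla_z\varsigma=\sigma_0^{-1}+O(|z|^\lambda)$ and $\varsigma=\sigma_0^{-1}z+O(|z|^{1+\lambda})$. The bounds on $h$, the Lipschitz continuity of $h_0(\cdot,z)$ and well-posedness are in \cite[Sections 2--4]{HDS22}. Oddness of $\sigma$ gives $\tilde c=c$, and then \eqref{coef} gives the coefficients of that paper. Note that $h_0$ is even whether or not $\sigma$ is odd.
\end{remark}

In the next lemma, in Section \ref{Reg} and in Subsection \ref{unif}, we fix $\e$ and drop it from the notation. There the drift $\beta$ and the potential $V$ are \emph{arbitrary} bounded Borel functions on $\T^d$, and constants depend only on $d,\alpha,T$ and the bound $K$ for $h$. Set
\[
\Lambda:=1+\|\beta\|_0+\|V\|_0,\qquad \delta:=\Lambda\tau+\e+\tau\int_\e^1s^{-\alpha}ds,\qquad \eta:=\Lambda\delta .
\]
For the coefficients \eqref{Le} we have $\Lambda\le C(1\vee\e^{1-\alpha})$, and hence
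\begin{equation}\label{etarho}
\eta\le C\rho(\e).
\end{equation}
By \cite[Theorem II.2.42]{JS03}, $X$ is a semimartingale with no continuous martingale part. Its drift relative to the truncation $z\ind_B(z)$ is $\int\beta(X_s/\e)ds$, and its jump measure has compensator $h(X_{s-}/\e,z)\nu^\alpha(dz)ds$. The following two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{short}
For $s\le\tau$ and $x\in\R^d$, we have $\E_x[|X_s-x|\wedge1]\le C\delta$.
\end{lemma}

\begin{lemma}\label{levy}
Let $H_t$ be the semigroup of $(k,v,m)$, where $K^{-1}\ind_B\le k\le K$. For $0<t\le T$,
\begin{equation}\label{smooth}
\|H_tf\|_3\le C\ee^{mt}t^{-3/\alpha}\|f\|_0,\qquad \|H_tf\|_3\le\ee^{mt}\|f\|_3 .
\end{equation}
Let $H'_t$ belong to another such triple $(k',v',m')$, and put
\[
\Delta:=\int(|z|^2\wedge1)|k-k'|\,d\nu^\alpha+|v-v'|+|m-m'|.
\]
Then $\|H_tf-H'_tf\|_0\le C\ee^{(m\vee m')t}\Delta\min\{\|f\|_3,\ t^{-3/\alpha}\|f\|_0\}$.
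\end{lemma}

\section{Regeneration and ergodicity}\label{Reg}

Put $\kappa:=K^{-1}d^{-(d+\alpha)/2}$. For $R\in\{\e,2\e,\dots\}$ with $R\le d^{-1/2}$, let $\ell:=\kappa R^{-\alpha}$ and
\[
I_x:=\e\lfloor x/\e\rfloor+[0,R)^d,\qquad Jf(x):=R^{-d}\int_{I_x}f(x')\,dx' .
\]
If $x'\in I_x$, then $|x'-x|\le\sqrt dR\le1$. Hence
\[
p(x,x'):=\frac{\ell R^{-d}|x'-x|^{d+\alpha}}{h(x/\e,x'-x)}\quad\text{for }x'\in I_x\setminus\{x\},\qquad p(x,x'):=0\quad\text{otherwise},
\]
takes values in $[0,1]$. Define
\[
M_t:=\prod_{0<s\le t}\big(1-p(X_{s-},X_s)\big),\qquad Q_tf(x):=\E_x\big[M_t\ee^{Y_t}f(X_t)\big].
\]
If each jump from $x$ to $x'$ is marked with probability $p(x,x')$, then $M_t$ is the conditional probability of no mark up to time $t$. The operators $S_t,Q_t,J$ commute with the translations $\Theta_vf:=f(\cdot+v)$, $v\in\e\Z^d$.

\begin{lemma}\label{decomp}
We have $\E_xM_t=\ee^{-\ell t}$ and, for bounded Borel $f$,
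\begin{equation}\label{duh}
S_tf=Q_tf+\ell\int_0^tQ_sJS_{t-s}f\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By the compensation formula, $\sum_{s\le t}p(X_{s-},X_s)$ has mean $\ell t$. It is therefore finite, and telescoping gives $1-M_t=\sum_{s\le t}M_{s-}p(X_{s-},X_s)$. Multiply by $\ee^{Y_t}f(X_t)$, and apply the strong Markov property along a sequence of stopping times exhausting the jumps. This yields
\[
S_tf(x)-Q_tf(x)=\E_x\sum_{s\le t}M_{s-}\ee^{Y_s}p(X_{s-},X_s)\,S_{t-s}f(X_s).
\]
By the compensation formula, the right side is $\ell\,\E_x\int_0^tM_s\ee^{Y_s}JS_{t-s}f(X_s)ds$, which proves \eqref{duh}. Taking $V=0$ and $f=1$ gives $1=\E_xM_t+\ell\int_0^t\E_xM_s\,ds$, so $\E_xM_t=\ee^{-\ell t}$.
\end{proof}

Let $P_tf(y):=\E_{\e y}f(X_t/\e)$ be the transition semigroup on $\T^d$.

\begin{corollary}\label{erg}
For bounded Borel $f$ on $\T^d$, we have $\osc P_tf\le\ee^{-\kappa t/\tau}\osc f$. Consequently $P_t$ has a unique invariant distribution $\mu_\e$, and
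\[
\|P_tf-\mu_\e(f)\|_0\le2\ee^{-\kappa t/\tau}\|f\|_0 .
\]
\end{corollary}

\begin{proof}
Use \eqref{duh} with $V=0$ and $R=\e$. Then $J$ maps $\e\Z^d$-periodic functions to constants, and $Q_s1=\ee^{-\kappa s/\tau}$. So the integral in \eqref{duh} does not depend on $x$, while $Q_t$ is a positive kernel of constant mass $\ee^{-\kappa t/\tau}$. This proves the first claim. By duality, $P_t$ is a strict contraction of the probability measures in total variation for $t>0$, and the rest follows.
\end{proof}

The constant $\kappa$ does not depend on the drift. This is what makes the case $\alpha<1$ accessible.

\section{The nonlocal cell problem}\label{Poi}

In this section the hypotheses of Theorem \ref{T2} are in force. Let $\A_0f(y):=\A^{h_0(y,\cdot)}f(y)$ and
\[
R_\e f(y):=\int[f(y+z)-f(y)]\,(h-h_0)(y,\e z)\,\nu^\alpha(dz).
\]
For $f\in\cC^1(\T^d)$, the condition $\lambda>\alpha-1$ gives
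\begin{equation}\label{Re}
\|R_\e f\|_0\le C\|\nabla f\|_0\int(|z|\wedge1)(|\e z|^\lambda\wedge1)\,\nu^\alpha(dz)\le C\omega(\e)\|\nabla f\|_0 .
\end{equation}
Let $\tilde\L_\e f(y):=\tau\,\L_\e[f(\cdot/\e)](\e y)$. Since $h_0$ is even and homogeneous, a change of variables gives
\[
\tilde\L_\e=\A_0+(b+\e^{\alpha-1}\tilde c)\cdot\nabla+R_\e=\L_0+\D_\e,
\]
where, using $\tilde c=0$ for $\alpha<1$,
\[
\L_0:=\A_0+b_0\cdot\nabla,\qquad b_0:=b+\ind_{\{\alpha=1\}}\tilde c,\qquad \D_\e:=R_\e+\ind_{\{\alpha>1\}}\e^{\alpha-1}\tilde c\cdot\nabla .
\]
In all cases $\|\D_\e f\|_0\le o(1)\|\nabla f\|_0$ as $\e\to0$.

We use the following case of a theorem of Ling and Zhao. It applies because $h_0$ is even in $z$, bounded above and below, and uniformly $\vartheta$-H\"older in $y$. Here $\mathscr C^s=B^s_{\infty,\infty}(\R^d)$, which equals $\cC^s_b$ for non-integer $s>0$ and contains $L^\infty$ for $s<0$.

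\begin{lemma}[{\cite[Theorem 1.1]{LZ22}}]\label{LZ}
Suppose that $\alpha\le1$ and $1-\alpha<s<\vartheta$, or that $\alpha>1$ and $-(\frac{\alpha-1}2\wedge\vartheta)<s<\vartheta$. Let $v\in\mathscr C^s$ be a vector field. There are $q_0,C>0$ such that, for $q\ge q_0$ and $f\in\mathscr C^s$, the equation $qu-\A_0u-v\cdot\nabla u=f$ has a unique solution $u\in\mathscr C^{\alpha+s}$, and $\|u\|_{\mathscr C^{\alpha+s}}\le C\|f\|_{\mathscr C^s}$.
\end{lemma}

By uniqueness, periodic data give periodic solutions. We now fix a Banach space $\B$ of functions on $\T^d$, a number $q$, and the meaning of the equation $\L_0u=k$ for $k\in\B$.

\emph{The case $\alpha\le1$.} Fix $\gamma\in(1-\alpha,\vartheta)$ and let $\B=\cC^\gamma(\T^d)$. The increments of $(h-h_0)(\cdot,z)$ are at most $C(|y-y'|^\vartheta\wedge|z|^\lambda)\le C|y-y'|^\gamma|z|^{\lambda(1-\gamma/\vartheta)}$, so $b_0\in\B$. Take $q\ge q_0$ as in Lemma \ref{LZ} with $s=\gamma$ and $v=b_0$. Solutions are classical solutions in $\cC^{\alpha+\gamma}(\T^d)$.

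\emph{The case $\alpha>1$.} Let $\B$ be the space of bounded Borel functions, and fix $0<\gamma<\frac{\alpha-1}2\wedge\vartheta\wedge(2-\alpha)$. By Lemma \ref{LZ} with $v=0$ and $s=\pm\gamma$, and by the maximum principle, $G:=(q-\A_0)^{-1}$ maps $\cC^\gamma(\T^d)$ to $\cC^{\alpha+\gamma}(\T^d)$ for large $q$, and
\begin{equation}\label{G}
\|Gf\|_0\le q^{-1}\|f\|_0,\qquad\|Gf\|_{\alpha-\gamma}\le C\|f\|_0 .
\end{equation}
So $G$ is given by a bounded kernel, which extends it to $\B$. Suppose that $f_n\to f$ pointwise, $|f_n|\le1$ and $\|Gf_n\|_{\alpha-\gamma}\le C$. Then $Gf_n\to Gf$ pointwise, hence in $\cC^1$ by the Arzel\`a--Ascoli theorem. The Borel functions bounded by one form the smallest class that contains the smooth functions bounded by one and is closed under pointwise limits. Therefore \eqref{G} holds on $\B$. By interpolation we can fix $q$ so large that $\|b\|_0\|Gf\|_1\le\frac12\|f\|_0$ on $\B$. We say that $u\in\cC^1(\T^d)$ solves $\L_0u=k$ if $u=G(qu+b\cdot\nabla u-k)$.

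In both cases, for $w\in\B$ the equation $\L_0u=qu-w$ has a unique solution $u=:Uw$, and $U:\B\to\cC^1(\T^d)$ is bounded. For $\alpha\le1$ this is Lemma \ref{LZ}. For $\alpha>1$ it holds because $u\mapsto G(w+b\cdot\nabla u)$ is a contraction of $\cC^1(\T^d)$. In particular $U$ is compact on $\B$, and $qU1=1$.

\begin{lemma}\label{dynkin}
If $\L_0u=k$ with $k\in\B$, then
\begin{equation}\label{dyn}
P_\tau u-u=\frac1\tau\int_0^\tau P_s(k+\D_\e u)\,ds .
\end{equation}
Also $\mu'(k)=0$ for every probability measure $\mu'$ that annihilates $\L_0(\cC^\infty(\T^d))$.
\end{lemma}

\begin{proof}
Both claims hold for smooth $u$ with $k=\L_0u$. By mollification they hold for $u\in\cC^{\alpha+\gamma}(\T^d)$, which settles $\alpha\le1$. For $\alpha>1$, every solution has the form $u=Gf$ with $k=qu-f+b\cdot\nabla u$ and $f\in\B$. The claims hold for smooth $f$. They are preserved under bounded pointwise limits of $f$, because $Gf$ then converges in $\cC^1$. So they hold for all $f\in\B$.
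\end{proof}

As in \cite{HDS22}, the Poisson equation is now solved by the Fredholm alternative.

\begin{proposition}\label{cell}
There is a unique probability measure $\mu$ on $\T^d$ that annihilates $\L_0(\cC^\infty(\T^d))$. For $f\in\B$, the equation $\L_0\hat f=\mu(f)-f$ has a solution, unique up to an additive constant. It satisfies $\|\nabla\hat f\|_0\le C\|f\|_\B$ and
\begin{equation}\label{resp}
\mu_\e(f)-\mu(f)=\mu_\e(\D_\e\hat f).
\end{equation}
\end{proposition}

\begin{proof}
If $\L_0u=0$, then \eqref{dyn} and Corollary \ref{erg} give $\osc u\le\ee^{-\kappa}\osc u+2\|\D_\e u\|_0$. Letting $\e\to0$ shows that $u$ is constant. So the kernel of $I-qU$ consists of the constants, and its range is closed and of codimension one.

If $f=(I-qU)w$, then $\L_0Uw=-f$. Integrating \eqref{dyn} against $\mu_\e$ gives $\mu_\e(f)=\mu_\e(\D_\e Uw)\to0$. In particular, $1$ is not in the range. By the open mapping theorem, each $f\in\B$ can be written as $f=m(f)+(I-qU)w$, with $m(f)\in\R$ and $\|w\|_\B\le C\|f\|_\B$. With $\hat f:=Uw$ we obtain
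\[
\L_0\hat f=m(f)-f,\qquad \mu_\e(f)-m(f)=\mu_\e(\D_\e\hat f)=o(1)\|f\|_\B .
\]
Hence $\mu_\e$ converges, in total variation if $\alpha>1$ and weakly otherwise, to a probability measure $\mu$ that agrees with $m$ on $\B$. For smooth $f$ we get $\mu(\L_0f)=\lim\mu_\e(\tilde\L_\e f)=0$. If $\mu'$ has the same property, Lemma \ref{dynkin} gives $\mu'(f)=m(f)$ on $\B$, so $\mu'=\mu$.
\end{proof}

The homogenized coefficients are $\bar h(z):=\mu(h(\cdot,z))$ and
\begin{equation}\label{coef}
\bar C:=\mu(c)+\ind_{\{\alpha>1\}}\,\mu\big((\tilde c\cdot\nabla)\hat b\big),\qquad \bar E:=\mu(g)+\ind_{\{\alpha>1\}}\,\mu\big(\tilde c\cdot\nabla\hat e\big).
\end{equation}

\section{Homogenization results}\label{Hom}

\subsection{Homogenization with measurable coefficients}\label{unif}

We return to arbitrary bounded $\beta$ and $V$, and do not use Assumption \ref{reg}. Write $\Pi=\Pi_\e$, and let $\bar S_t$ be the semigroup of $(\mu_\e(h),\mu_\e(\beta),\mu_\e(V))$.

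\begin{proposition}\label{main}
If $\eta\le1$, then for $0<t\le T$ and $\phi\in\cC^3_b(\R^d)$,
\begin{align}
\|S_t\phi-\bar S_t\phi\|_0&\le C\ee^{t\mu_\e(V)}\eta\,\|\phi\|_3,\label{mainA}\\
\|S_t-\bar S_t\Pi\|&\le C\ee^{t\mu_\e(V)}\eta\,t^{-3/\alpha}.\label{mainB}
\end{align}
\end{proposition}

Note that $\eta\to0$ whenever $\Lambda=o(\e^{-\alpha/2})$. Subtracting a constant from $V$ multiplies both semigroups by the same factor. So in the proof we assume that $\mu_\e(V)=0$ and $|V|\le2\Lambda$. We shall often use that $\e,\tau,\Lambda\tau\le\delta\le\eta\le1$.

For a Borel function $\Phi$ on $\T^d\times\R^d$, put
\[
[\Phi](x):=\Phi(x/\e,x),\qquad \|\Phi\|_*:=\sup|\Phi|+\sup_{y,\,x\ne x'}\frac{|\Phi(y,x)-\Phi(y,x')|}{|x-x'|}.
\]
We let $P_t$ act on the first variable. We call $\Phi$ \emph{centered} if $\mu_\e(\Phi(\cdot,x))=0$ for every $x$.

\begin{lemma}\label{decor}
For $t\le T$, we have $\|S_t\|\le C$ and $\sup_x\E_x\ee^{2Y_t}\le C$. For centered $\Phi$,
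\begin{equation}\label{dec}
\|S_t[\Phi]\|_0\le C\big(\delta+\ee^{-\kappa t/\tau}\big)\|\Phi\|_* .
\end{equation}
\end{lemma}

\begin{proof}
For any $\Psi$ we have
\[
S_s[\Psi](x)-[P_s\Psi](x)=\E_x\big[\ee^{Y_s}\Psi(X_s/\e,X_s)-\Psi(X_s/\e,x)\big].
\]
If $s\le\tau$, then $|\ee^{Y_s}-1|\le C\Lambda\tau$. Together with Lemma \ref{short}, this gives
\begin{equation}\label{step}
\|S_s[\Psi]-[P_s\Psi]\|_0\le C\delta\|\Psi\|_*,\qquad s\le\tau .
\end{equation}
Let $\Phi$ be centered. Applying Corollary \ref{erg} to $\Phi(\cdot,x)$ and to $\Phi(\cdot,x)-\Phi(\cdot,x')$, we get $\|P_s\Phi\|_*\le2\ee^{-\kappa s/\tau}\|\Phi\|_*$. With $s_j:=(j\tau)\wedge t$,
\[
S_t[\Phi]-[P_t\Phi]=\sum_{j\ge0:\,j\tau<t}S_{t-s_{j+1}}\Big(S_{s_{j+1}-s_j}[P_{s_j}\Phi]-[P_{s_{j+1}}\Phi]\Big).
\]
Put $m(t):=\sup_{s\le t}\|S_s\|<\infty$. By \eqref{step}, the $j$th term has norm at most $Cm(t)\delta\ee^{-\kappa j}\|\Phi\|_*$. Hence
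\begin{equation}\label{dec0}
\|S_t[\Phi]\|_0\le C\big(\delta m(t)+\ee^{-\kappa t/\tau}\big)\|\Phi\|_* .
\end{equation}
Now $\|S_t\|=\|S_t1\|_0$ and $S_t1=1+\int_0^tS_s[V]ds$. Since $V$ is centered, \eqref{dec0} gives
\[
m(t)\le1+C\Lambda\tau+C\eta\int_0^tm(s)\,ds .
\]
By Gr\"onwall's inequality $m(T)\le C$, and \eqref{dec} follows. The same argument for the potential $2V$ bounds $\E_x\ee^{2Y_t}$.
\end{proof}

The next lemma gives regularity of $S_tf$ along the lattice, although $S_tf$ need not be continuous.

\begin{lemma}\label{lattice}
For $R$ as in Section \ref{Reg}, $v\in\e\Z^d$ and $t\le T$,
\[
\|(\Theta_v-I)S_t\|\le C\big(\exp(-\tfrac12\kappa tR^{-\alpha})+|v|/R\big).
\]
\end{lemma}

\begin{proof}
Since $M_s^2\le M_s$, the Cauchy--Schwarz inequality and Lemmas \ref{decomp} and \ref{decor} give $\|Q_s\|\le C\ee^{-\ell s/2}$. Comparing the uniform distributions on $I_x$ and $I_x+v$ gives $\|(\Theta_v-I)J\|\le C|v|/R$. Since $\Theta_v$ commutes with $Q_s$, formula \eqref{duh} yields
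\[
\|(\Theta_v-I)S_t\|\le2\|Q_t\|+\ell\int_0^t\|Q_s\|\,\|(\Theta_v-I)J\|\,\|S_{t-s}\|\,ds\le C\ee^{-\ell t/2}+C|v|/R .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
\emph{Step 1: smooth data.} Let $\phi_s:=\bar S_s\phi$ and
\[
F_s(y,x):=\A^{h(y,\cdot)-\mu_\e(h)}\phi_s(x)+\big(\beta(y)-\mu_\e(\beta)\big)\cdot\nabla\phi_s(x)+V(y)\phi_s(x).
\]
Then $F_s$ is centered and $\|F_s\|_*\le C\Lambda\|\phi\|_3$. It\^o's formula for $\ee^{Y_s}\phi_{t-s}(X_s)$ gives
\[
S_t\phi-\bar S_t\phi=\int_0^tS_s[F_{t-s}]\,ds .
\]
By \eqref{dec}, this has norm at most $C\Lambda(\delta+\tau)\|\phi\|_3\le C\eta\|\phi\|_3$, which proves \eqref{mainA}.

\emph{Step 2: data averaged over the lattice.} Put $\cE_t:=S_t-\bar S_t\Pi$. Fix a probability density $\varphi\in\cC_c^\infty(B)$. For $\e\le r\le1$, let $\varphi_r:=r^{-d}\varphi(\cdot/r)$ and
\[
A_rf(x):=\int\varphi_r(v)f\big(x+\e\lfloor v/\e\rfloor\big)\,dv .
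\]
Let $f$ be Borel with $|f|\le1$. The function $f^y(v):=f(\e y+\e\lfloor v/\e-y\rfloor)$ is $\Z^d$-periodic in $y$. Put
\[
\Phi(y,x):=\int\varphi_r(v-x)f^y(v)\,dv,\qquad\bar\Phi(x):=\mu_\e(\Phi(\cdot,x)).
\]
Then $[\Phi]=A_rf$, $\|\Phi\|_*\le C/r$ and $\|\bar\Phi\|_3\le Cr^{-3}$. Moreover,
\[
\Pi[\Phi](x)=\int_{[0,1)^d}\Phi\big(y,\e\lfloor x/\e\rfloor+\e y\big)\mu_\e(dy),
\]
so $\|\Pi[\Phi]-\bar\Phi\|_0\le C\e/r$. We have
\[
\cE_tA_rf=S_t[\Phi-\bar\Phi]+(S_t-\bar S_t)\bar\Phi+\bar S_t(\bar\Phi-\Pi[\Phi]).
\]
Hence \eqref{dec}, \eqref{mainA} and the inequality $\ee^{-\kappa t/\tau}\le\tau/(\kappa t)$ give
\begin{equation}\label{avg}
\|\cE_tA_r\|\le C\eta\,\big(r^{-3}+t^{-1}r^{-1}\big).
\end{equation}

\emph{Step 3: measurable data.} The operator $A_r$ is an average of translations $\Theta_v$ with $v\in\e\Z^d$ and $|v|\le(1+\sqrt d)r$. So it commutes with $S_t$ and $\cE_t$, and Lemma \ref{lattice} gives
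\[
\|(I-A_r)S_t\|\le C_1\big(\exp(-\tfrac12\kappa tR^{-\alpha})+r/R\big).
\]
Choose $0<a_1\le d^{-1/2}T^{-1/\alpha}$, and then $0<a_2\le a_1$, so that
\[
C_1\big(\exp(-\tfrac12\kappa a_1^{-\alpha})+2a_2/a_1\big)\le2^{-1-3/\alpha}.
\]
Let $t_*:=(\e/a_2)^\alpha$. For $t_*\le t\le T/2$, take $r=a_2t^{1/\alpha}$ and $R=\e\lfloor a_1t^{1/\alpha}/\e\rfloor$. These are admissible, and $\frac12a_1t^{1/\alpha}\le R\le a_1t^{1/\alpha}$. Thus $\|(I-A_r)S_t\|\le2^{-1-3/\alpha}$. By the semigroup property and commutation,
\[
\cE_{2t}=(I-A_r)S_t\,\cE_t+S_t\,\cE_tA_r+(S_t-\bar S_t)\bar S_t\Pi .
\]
The second term has norm at most $C\eta t^{-3/\alpha}$, by \eqref{avg} and $1+1/\alpha\le3/\alpha$. So does the third, by \eqref{mainA} and \eqref{smooth}. Therefore $n(t):=t^{3/\alpha}\|\cE_t\|$ satisfies
\[
n(2t)\le\tfrac12n(t)+C\eta,\qquad t_*\le t\le T/2 .
\]
For $t\le(2t_*)\wedge T$, Lemma \ref{decor} gives $n(t)\le C\e^3\le C\eta$. Since $n$ is bounded on $(0,T]$, it follows that $\sup n\le\frac12\sup n+C\eta$. This proves \eqref{mainB}.
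\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
By \eqref{etarho}, $\eta\le1$ for small $\e$, and the estimate is \eqref{mainB}. Optimality is shown in Examples \ref{ex1} and \ref{ex2}.
\end{proof}

\subsection{The limit equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
The translation and the exponential factor that turn $u^\e$ into $\tilde u^\e$ turn $\bar S^\e_t$ into the semigroup $H^\e_t$ of $(\mu_\e(h),C_\e,E_\e)$, where
\[
C_\e:=\e^{1-\alpha}\big(\mu_\e(b)-\mu(b)\big)+\mu_\e(c),\qquad E_\e:=\e^{1-\alpha}\big(\mu_\e(e)-\mu(e)\big)+\mu_\e(g).
\]
We claim that
\begin{equation}\label{close}
\sup_z|\mu_\e(h)(z)-\bar h(z)|+|C_\e-\bar C|+|E_\e-\bar E|\le C\theta(\e).
\end{equation}
If $\alpha\le1$, then \eqref{resp} and \eqref{Re} give $|\mu_\e(f)-\mu(f)|\le C\omega(\e)\|f\|_\B$, and \eqref{close} follows. If $\alpha>1$, they give
\begin{equation}\label{TV}
|\mu_\e(f)-\mu(f)|\le C(\e^{\alpha-1}+\e^\lambda)\|f\|_0\le C\e^{\alpha-1}\|f\|_0 ,
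\end{equation}
which bounds the first term in \eqref{close}. By \eqref{resp},
\[
C_\e=\mu_\e\big(c+(\tilde c\cdot\nabla)\hat b\big)+\e^{1-\alpha}\mu_\e(R_\e\hat b).
\]
Here the first term is $\bar C+O(\e^{\alpha-1})$ by \eqref{TV}, and the second is $O(\e^{1+\lambda-\alpha})$ by \eqref{Re}. The same computation applies to $E_\e$, so \eqref{close} holds. In particular, $E_\e$ is bounded.

Let $H_t$ be the semigroup of $(\bar h,\bar C,\bar E)$, so that $u(t)=H_tu_0$. Write
\[
\tilde u^\e(t)-u(t)=\big(\tilde u^\e(t)-H^\e_t\Pi_\e u_0\big)+H^\e_t(\Pi_\e u_0-u_0)+(H^\e_t-H_t)u_0 .
\]
Since $\rho(\e)\le C\theta(\e)$, Theorem \ref{T1}, Lemma \ref{levy} and \eqref{close} give \eqref{rate}. For $u_0\in\cC^3_b$, omit $\Pi_\e$ and use \eqref{mainA}; this gives the bound $C\theta(\e)\|u_0\|_3$. The maps $u_0\mapsto\tilde u^\e(t)$ are uniformly bounded by Lemma \ref{decor}. So uniform convergence on $[0,T]\times\R^d$ extends by density to bounded uniformly continuous $u_0$. Optimality is shown in Example \ref{ex3}.
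\end{proof}

\begin{remark}
The H\"older conditions in Assumption \ref{reg} were used only to compare $\mu_\e$ with $\mu$. We do not know whether they can be dropped in general, and we have not optimized the power of $t$.
\end{remark}

\subsection{The supercritical case}

Let $\alpha<1$. Then \eqref{ctilde} reads $\tilde c=c-\int_Bz\,h(\cdot,z)\nu^\alpha(dz)$, which makes sense without Assumption \ref{reg}.

\begin{proposition}\label{super}
Let $\alpha<1$, let Assumptions \ref{bdd} and \ref{markov} hold, and let $c$, $g$ and each $h(\cdot,z)$ be continuous. Suppose that $\e_n\to0$ and $\mu_{\e_n}\to\mu_*$ weakly. Then
\begin{equation}\label{flow}
\mu_*(\tilde c\cdot\nabla f)=0\qquad\text{for all }f\in\cC^\infty(\T^d).
\end{equation}
For bounded uniformly continuous $u_0$, we have $u^{\e_n}(t)\to H_tu_0$ uniformly on $[0,T]\times\R^d$, where $H_t$ is the semigroup of $(\mu_*(h),\mu_*(c),\mu_*(g))$. In particular, $u^\e$ converges if only one probability measure satisfies \eqref{flow}.
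\end{proposition}

\begin{proof}
For smooth $f$, the identity $\mu_\e(\tilde\L_\e f)=0$ reads
\begin{equation}\label{stat}
\mu_\e(\tilde c\cdot\nabla f)+\e^{1-\alpha}\mu_\e\Big(b\cdot\nabla f+\int[f(\cdot+z)-f]\,h(\cdot,\e z)\nu^\alpha(dz)\Big)=0 .
\end{equation}
Since $\tilde c$ is continuous, \eqref{flow} follows. By dominated convergence, the distance $\Delta$ between the triples of $\bar S^{\e_n}_t$ and $H_t$ tends to zero. Now use \eqref{mainA}, Lemma \ref{levy} and density, as in the proof of Theorem \ref{T2}.
\end{proof}

If \eqref{flow} has several solutions, then $\mu_\e$ can keep switching between them.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
We take $d=1$. For general $d$, use coefficients depending only on $y_1$ and a drift parallel to the first axis. This only multiplies the one-dimensional L\'evy measure by a positive constant.

Fix a smooth $g:\T\to[0,1]$ with $g=0$ on $[-\frac18,\frac18]$ and $g=1$ on $[\frac38,\frac58]$. Let $\mathcal X$ be the set of nonnegative $c\in\cC^\infty(\T)$ that vanish to infinite order at $0$ and $\frac12$. It is closed in $\cC^\infty(\T)$, hence a Baire space. For $c\in\mathcal X$, the process is the strong solution of $dX_t=c(X_t/\e)dt+dL_t$ with $L$ symmetric $\alpha$-stable. Write $\mu^c_\e$ for $\mu_\e$.

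\emph{Step 1.} Let $\mathcal X_0$ be the set of $c\in\mathcal X$ whose zero set is $I\cup\{\frac12\}$, where $I=[-r,r]$ for some $0<r\le\frac18$. We show that $\mu^c_\e(g)\to0$ for $c\in\mathcal X_0$. Let $\mu_*$ be a weak limit point of $\mu^c_\e$. Applying \eqref{flow} to a smooth periodic $f$ with $f'>0$ outside $I$, we see that $\mu_*$ is carried by $I\cup\{\frac12\}$. Next, if $f'\ge0$ outside $I$, then $cf'\ge0$. So \eqref{stat} gives $\mu^c_\e(\A^1f)\le0$, and hence
\begin{equation}\label{sign}
\mu_*(\A^1f)\le0 .
\end{equation}
For $0<s<\frac1{16}$, choose a smooth $f_s:\T\to[0,1]$ as follows. On $I$ it passes from $1$ to $0$ in a way that does not depend on $s$. It equals $0$ on $[r,\frac12+s]$, increases on $[\frac12+s,\frac12+2s]$, and equals $1$ on $[\frac12+2s,1-r]$. Then $\sup_I|\A^1f_s|$ is bounded uniformly in $s$, whereas
\[
\A^1f_s(\tfrac12)\ge\int_{2s}^{3/8}z^{-1-\alpha}dz\to\infty\qquad\text{as }s\to0 .
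\]
So \eqref{sign} forces $\mu_*(\{\frac12\})=0$. Thus $\mu_*(I)=1$ and $\mu_*(g)=0$.

In the same way, $\mu^c_\e(g)\to1$ for $c$ in $\mathcal X_1:=\{c(\cdot+\frac12):c\in\mathcal X_0\}$.

\emph{Step 2.} Both $\mathcal X_0$ and $\mathcal X_1$ are dense in $\mathcal X$. Indeed, let $\zeta\in\cC_c^\infty((-2,2);[0,1])$ equal $1$ on $[-1,1]$. Since $c\in\mathcal X$ vanishes to infinite order at $0$, we have $(1-\zeta(\cdot/r))c\to c$ in $\cC^\infty(\T)$ as $r\to0$. Adding a small positive multiple of a function in $\mathcal X$ with zero set $[-r,r]\cup\{\frac12\}$ gives an element of $\mathcal X_0$. Density of $\mathcal X_1$ follows by translation.

\emph{Step 3.} Fix $\e$. By Gr\"onwall's inequality, $c\mapsto P_tg(0)$ is continuous on $\mathcal X$ for each $t$. By Corollary \ref{erg}, it converges to $\mu^c_\e(g)$ as $t\to\infty$, uniformly in $c$. So $c\mapsto\mu^c_\e(g)$ is continuous. Hence the sets
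\[
\bigcup_{\e<1/n}\{c:\mu^c_\e(g)<1/n\}\qquad\text{and}\qquad\bigcup_{\e<1/n}\{c:\mu^c_\e(g)>1-1/n\},\qquad n\ge3,
\]
are open. They are dense by Steps 1 and 2. By Baire's theorem some $c$ belongs to all of them, and then $\liminf\mu^c_\e(g)=0$ and $\limsup\mu^c_\e(g)=1$. Finally, Theorem \ref{T1} gives $u^\e(t,x)=\exp(t\mu^c_\e(g))+O(\e^\alpha)$ for each $t>0$.
\end{proof}

\subsection{Optimality of the rates}

Fix $t>0$ and let $\psi(y):=\cos2\pi y_1$. Then $\A^1\psi=-a\psi$, where $a:=\int(1-\cos2\pi z_1)\nu^\alpha(dz)>0$.

\begin{example}[Theorem \ref{T1} for $\alpha\ne1$]\label{ex1}
Let $h\equiv1$, $\beta=0$, $V=\Lambda_0\psi$ and $u_0\equiv1$. Then $\mu_\e$ is Lebesgue measure and $\bar S_t\Pi u_0\equiv1$. Start $X/\e$ from $\mu_\e$. A shift by half a period shows that $Y_t$ has a symmetric law. So, for $\tau\le t$,
\[
\sup_xu^\e(t,x)-1\ge\E\cosh Y_t-1\ge\tfrac12\E Y_t^2=\frac{\Lambda_0^2}2\int_0^t(t-s)\ee^{-as/\tau}ds\ge C^{-1}\Lambda_0^2\,\e^\alpha t .
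\]
Taking $\Lambda_0=1$ for $\alpha<1$ and $\Lambda_0=\e^{1-\alpha}$ for $\alpha>1$ gives an error of order $\rho(\e)$. Taking $\Lambda_0=\e^{-\alpha/2}$ shows that the range $\Lambda=o(\e^{-\alpha/2})$ noted after Proposition \ref{main} is also sharp.
\end{example}

\begin{example}[Theorem \ref{T1} for $\alpha=1$]\label{ex2}
Here the coefficients depend on $\e$, as the theorem allows. Let $d=1$, $V=0$ and $\L_\e=\A^1+\mathcal J$, where
\[
\mathcal Jf(x):=\frac1\e\sum_{m\in\Z\setminus\{0\}}\frac1{m^2}\int_0^1\big[f(\e\lfloor x/\e\rfloor+\e m+\e y)-f(x)\big]\big(1+\sgn(m)\psi(y)\big)dy .
\]
The process is a Cauchy process interlaced with jumps at a constant finite rate. The operator has the form \eqref{Le} with $1\le h\le9$. Its drift is the first moment of the kernel of $\mathcal J$ over $|z|<1$, which is bounded uniformly in $\e$. Indeed, each $m$ with $|m|\le\e^{-1}-1$ contributes $m^{-1}+O(m^{-2})$, the leading terms cancel in pairs, and the remaining $m$ contribute $O(\e)$. On the torus, $\mathcal J$ resamples the position uniformly at a constant rate, so $\mu_\e$ is Lebesgue measure.

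Let $f_0(x)=\ee^{ix}$ and $f_1(x)=\ee^{ix}\psi(x/\e)$. Then $\|\Pi_\e f_1\|_0=O(\e)$. Uniformly in $x$,
\[
\A^1f_1=-\frac{2\pi^2}\e f_1+O(1),\qquad \mathcal Jf_1=-\frac{\pi^2}{3\e}f_1+\frac{if_0}\e\sum_{m\ge1}\frac{\sin\e m}{m^2}+O(1),
\]
and the sum equals $\e|\log\e|+O(\e)$. So $w_j(t):=\E_0f_j(X_t)$ satisfy, for almost every $t$,
\[
w_0'=O(1),\qquad w_1'=-\frac{7\pi^2}{3\e}w_1+i|\log\e|\,w_0+O(1).
\]
Hence $w_1(t)=\frac{3i}{7\pi^2}\e|\log\e|\,w_0(t)+O(\e)$. Since $|\bar S^\e_tf_0|\ge\ee^{-Ct}$, estimate \eqref{mainA} shows that $|w_0(t)|$ stays away from zero. Therefore $\|S_t-\bar S^\e_t\Pi_\e\|\ge C^{-1}\e|\log\e|$ for small $\e$.
\end{example}

\begin{example}[Theorem \ref{T2}]\label{ex3}
We take $u_0\equiv1$, $b=0$, $h_0\equiv1$, and coefficients independent of $\e$. In both cases below, $\tilde\L_\e f\to\A^1f$ uniformly for smooth $f$. So $\mu_\e$ converges weakly to Lebesgue measure $\mu$. Also \eqref{coef} gives $\bar E=0$, so that $u\equiv1$, and $\tilde u^\e=u^\e$. Starting $X^\e/\e$ from $\mu_\e$ and using Jensen's inequality, we get
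\begin{equation}\label{jensen}
\sup_xu^\e(t,x)-1\ge t\,\mu_\e(V_\e).
\end{equation}

(i). Let $c=0$ and $h(y,z)=1-\frac12\psi(y)(|z|^\lambda\wedge1)$. This kernel is even in $z$, smooth in $y$ and lies in $[\frac12,\frac32]$, so the martingale problem is well posed \cite{MP14}. We have
\[
\tilde\L_\e\psi=-a\psi+\tfrac12a_\e\psi^2,\qquad a_\e:=\int(1-\cos2\pi z_1)(|\e z|^\lambda\wedge1)\,\nu^\alpha(dz)\ge C^{-1}\omega(\e).
\]
Hence $\mu_\e(\psi)=a_\e\mu_\e(\psi^2)/(2a)\ge C^{-1}\omega(\e)$ for small $\e$. Take $(e,g)=(0,\psi)$ if $\alpha\le1$, and $(e,g)=(\psi,0)$ if $\alpha>1$. By \eqref{jensen}, the error is at least $C^{-1}\omega(\e)$ in the first case and $C^{-1}\e^{1+\lambda-\alpha}$ in the second. The computation is valid for $0<\lambda\le\alpha-1$ as well, and then the error does not tend to zero. So the condition $\lambda>\alpha-1$ in Assumption \ref{reg} cannot be relaxed.

(ii). Let $\alpha>1$, $h\equiv1$, $e=0$, $g=\psi$ and $c(y)=(-\sin2\pi y_1,0,\dots,0)$. Then
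\[
\tilde\L_\e\psi=-a\psi+2\pi\e^{\alpha-1}\sin^22\pi y_1,
\]
so $\mu_\e(\psi)\sim\pi\e^{\alpha-1}/a$. By \eqref{jensen}, the error is at least $C^{-1}\e^{\alpha-1}$.

Thus every term of $\theta(\e)$ is attained.
\end{example}

\appendix

\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[\textbf{Proof of Lemma \ref{short}}]
Let $N$ be the jump measure of $X$ and $\tilde N$ the compensated measure. Then
\[
X_s-x=\int_0^s\beta(X_r/\e)dr+\int_0^s\!\!\int_{|z|\le\e}z\,d\tilde N+\int_0^s\!\!\int_{\e<|z|<1}z\,d\tilde N+\int_0^s\!\!\int_{|z|\ge1}z\,dN .
\]
Let $s\le\tau$. The first term is at most $\Lambda\tau$ in size. The second has second moment at most $C\tau\e^{2-\alpha}=C\e^2$. The third has first absolute moment at most $C\tau\int_\e^1r^{-\alpha}dr$. The fourth is nonzero with probability at most $C\tau$. The lemma follows by adding these bounds.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{levy}}]
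The second bound in \eqref{smooth} holds because $H_t$ is a convolution of mass $\ee^{mt}$. Let $r=(t/T)^{1/\alpha}\le1$. Since $k\ge K^{-1}$ on $B$, the process $L$ has an independent symmetric summand with L\'evy measure $K^{-1}\ind_{\{|z|<r\}}\nu^\alpha(dz)$. At time $t$ this summand has the law of $rW$, where
\[
\E\,\ee^{i\xi\cdot W}=\exp\Big(-\frac TK\int_B(1-\cos\xi\cdot z)\,\nu^\alpha(dz)\Big).
\]
The integral is smooth in $\xi$, has derivatives of polynomial growth, and is at least $C^{-1}|\xi|^\alpha$ for $|\xi|\ge1$. So $W$ has a Schwartz density. Differentiating the density of $rW$ gives the first bound in \eqref{smooth}.

Convolutions commute, so for $f\in\cC^3_b$,
\[
H_tf-H'_tf=\int_0^t\big(\A^{k-k'}+(v-v')\cdot\nabla+m-m'\big)H_sH'_{t-s}f\,ds .
\]
The integrand has supremum norm at most $C\Delta\|H_sH'_{t-s}f\|_3$. Since $s\vee(t-s)\ge t/2$, both estimates follow from \eqref{smooth}. The estimate involving $\|f\|_0$ extends to bounded Borel $f$, because the total variation of a measure is determined by smooth test functions.
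\end{proof}

\end{document}
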